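\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Fb{\overline F}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fe{\mathfrak e}
\newcommand\fp{\mathfrak p}
\newcommand\fL{\mathfrak L}
\newcommand\X{\mathcal X}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\scn{\mathrm{sc}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}

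\begin{document}
\title[Relatively cuspidal representations]{Relatively cuspidal representations of $p$-adic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a $p$-adic field $F$, with $p$ arbitrary, and let $X=G/H$ be quasi-affine of positive dimension. We prove that $X(F)$ has infinitely many relatively cuspidal representations. In particular, its discrete spectrum modulo central automorphisms is never empty.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F$ be a finite extension of $\Q_p$, let $G$ be a connected reductive group over $F$, and let $X=G/H$ be a homogeneous space. A first question about $L^2(X(F))$ is whether it has an irreducible subrepresentation. Such a representation is called a relative discrete series. It is relatively cuspidal if its smooth vectors have compact support. As for groups, one works modulo a centre, namely the torus $Z$ of central automorphisms of $X$ (see \S\ref{sec-inv}).

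For real symmetric spaces, existence is decided by the rank condition of Flensted-Jensen \cite{FJ} and \=Oshima--Matsuki \cite{OM}, which often fails. A sufficient condition for real spherical spaces is given in \cite[Theorem 12.1]{DKKS}. Over a $p$-adic field, every reductive group has supercuspidal representations; see Beuzart-Plessis \cite{BP}. The conjectures of Sakellaridis and Venkatesh \cite[\S16]{SV} suggest that discrete series should be just as plentiful for spherical varieties.

The general results known to us concern symmetric spaces and assume that a suitable torus exists. Kato and Takano introduced relatively cuspidal representations \cite{KT08} and constructed examples \cite{KT20}. Murnaghan \cite{Mu} constructed them from tame $\theta$-elliptic tori. Matringe \cite[Theorem 3.3]{Ma} proved that they exist if $p$ is odd and some maximal $\theta$-split torus is anisotropic modulo the centre. He also reports an argument of Beuzart-Plessis that produces distinguished supercuspidal representations from regular elliptic elements of $\mathfrak h^\perp$. The introduction of \cite{Ma} raises two questions: in what generality relatively cuspidal representations exist, and when the required tori exist.

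For split $G$, the setting of \cite{SV}, we settle the existence problem for $X(F)$. The subgroup $H$ need not be symmetric, spherical, reductive or connected, and $p=2$ is allowed.

\begin{thm*}[Theorem \ref{thm-main}]
Let $G$ be split and let $X=G/H$ be quasi-affine\footnote{This holds if $H$ is reductive, and more generally if $G(F)/H(F)$ has an invariant measure. In that case $H$ acts trivially on a tensor power of the line $\bigwedge^{\dim H}\mathfrak h\subset\bigwedge\g$. The pointwise stabilizer $N$ of this power normalizes $H^\circ$. So $G/N$ is quasi-affine and $G/H\to G/N$ is an affine morphism.} of positive dimension. Infinitely many inequivalent irreducible representations of $G(F)$ are relatively cuspidal for $X(F)$.
\end{thm*}

\begin{cor*}[Corollary \ref{cor-L2}]
Suppose also that $Z$ is trivial, as happens when $N_G(H)/H$ is finite. Then $L^2(X(F))$ has infinitely many inequivalent irreducible subrepresentations. If moreover $X$ and $G$ have the same rank, then infinitely many of them are supercuspidal.
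\end{cor*}

\begin{rmk}
The set $X(F)$ is a finite union of $G(F)$-orbits, and the theorem can fail for a single orbit. Let $p>3$, let $G=\GL_3$, and let $H$ be an anisotropic orthogonal group. Since $H(F)$ is compact, a relatively cuspidal representation for $G(F)/H(F)$ would be supercuspidal. By \cite{HL}, no supercuspidal representation is distinguished by this $H(F)$. We make no claim about non-split $G$.
\end{rmk}

The proof has two parts. First, a rational covector on $X$ that is elliptic \emph{relative to $X$} produces relatively cuspidal representations. The stabilizer of such a covector in $G(F)$ may be non-compact modulo the centre, so these representations need not be supercuspidal. Second, such covectors always exist (Theorem \ref{thm-elliptic}). For a symmetric space, this says that the torus required in \cite{Ma} exists for the involution attached to some point of $X(F)$. To prove the second part we degenerate $X$ to a spherical variety, where rational covectors can be obtained by splitting an explicit cocycle of the little Weyl group.

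Section \ref{sec-notation} recalls the invariants of a $G$-variety. Section \ref{sec-criterion} contains the criterion for relative cuspidality. The cocycle is constructed in Section \ref{sec-spherical}, and the main results are proved in Section \ref{sec-rds}. The lemma that splits the cocycle is deferred to Section \ref{sec-technical}.

\section{Notation and preliminaries}\label{sec-notation}
Let $\Gamma=\Gal(\Fb/F)$, and let $\val$ be the valuation of $\Fb$ with $\val(F^\times)=\Z$. We identify a variety with its $\Fb$-points.

From now on $G$ is split. Let $B=TU$ be a Borel subgroup with $T$ split. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $W_G$ the Weyl group, and $Z_G$ the connected centre. Let $G_\scn$ be the simply connected cover of the derived group, with maximal torus $T_\scn$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding parabolic subgroup, and fix a root homomorphism $\varphi_\alpha:\SL_2\to G_\scn$ over $F$.

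We embed $\mathfrak t^*$ in $\g^*$ by extending by zero on the root spaces, and similarly for duals of Levi subalgebras. Jordan decompositions in $\g^*$ are defined through an invariant form. The annihilator of the Lie algebra of the stabilizer of a point $x$ is written $\g_x^\perp$.

\subsection{Invariants of a $G$-variety}\label{sec-inv}
Let $X$ be a smooth, geometrically irreducible $G$-variety over $F$. A nonzero rational function $f$ on an irreducible $B$-variety $Y$ has weight $\chi$ if $f(by)=\chi(b)^{-1}f(y)$ for $b\in B$. The weights form a lattice $\X(Y)$, whose rank is the rank of $Y$. Let $A_Y$ be the quotient of $T$ with character group $\X(Y)$, and put $\fa_Y^*=\X(Y)\otimes\Fb\subset\mathfrak t^*$. For $Y=X$ we write $\X$, $A$ and $\fa^*$, and we put $\Lambda=X_*(A)$.

Let $P=LU_P$ be the stabilizer of the general $B$-orbits in $X$, with $L\supset T$. Let $\Phi_L$ and $W_L$ be the roots and the Weyl group of $L$. General $U$-orbits have dimension $\dim U_P$. The elements of $\X$ extend to characters of $L$, and we let $L_0\subset L$ be their common kernel. The variety $X$ is \emph{non-degenerate} if every root orthogonal to $\X$ lies in $\Phi_L$. We use the following results; see also \cite[Chapter 4]{Ti}.

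\begin{enumerate}
\item[(K1)] Quasi-affine varieties are non-degenerate. If $X$ is non-degenerate, then every $\g_x^\perp$ lies in the closed set $\mathcal C=G(\fa^*+\fp^\perp)$ \cite[\S3]{Kn94}.
\item[(K2)] The $G$-invariant $\Q$-valued valuations of $\Fb(X)$ that are trivial on $\Fb(X)^B$ form a cone $\mathcal V(X)\subset\Lambda_\Q$. It is a chamber of a finite reflection group $W$ acting on $\X$, the little Weyl group. This group is induced by a subgroup of $W_G$ that preserves $\Phi_L^+$, with which we identify it \cite{Br90}, \cite[Satz 9.2]{Kn93}, \cite{Kn94}.
\item[(K3)] A $G$-automorphism of a homogeneous $X$ is \emph{central} if it multiplies every $B$-semi-invariant rational function by a scalar. The central automorphisms form a subgroup of $A$. Its identity component $Z$ satisfies $X_*(Z)_\Q=\Lambda_\Q^W$ \cite[\S8]{Kn93}, \cite[\S5]{Kn96}.
\end{enumerate}

In particular $Z$ is a split torus. Replacing $G$ by $G\times Z$ does not change the semi-invariant functions, the torus $A$ or the cone $\mathcal V(X)$. After this replacement, $Z_G(F)$ maps onto $Z(F)$ and
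\begin{equation}\label{eq-centre}
\Lambda_\Q^W\ \text{is the image of}\ X_*(Z_G)_\Q .
\end{equation}

\subsection{Relatively cuspidal representations}
Let $X=G/H$, with $H$ defined over $F$. We form $L^2(X(F))$ with half-densities, which may be regarded as functions when there is an invariant measure. Let $\omega$ be a unitary character of $Z(F)$. Let $C_c^\infty(X(F),\omega)$ be the space of smooth half-densities that transform by $\omega$ and have compact support modulo $Z(F)$. Integration over $X(F)/Z(F)$ gives it a $G(F)$-invariant inner product.

\begin{defn}
An irreducible smooth representation of $G(F)$ is \emph{relatively cuspidal} for $X(F)$ if it embeds in $C_c^\infty(X(F),\omega)$ for some unitary $\omega$.
\end{defn}

\section{Elliptic covectors: a criterion for relative cuspidality}\label{sec-criterion}
\subsection{Generic and elliptic covectors}
Let $X$ be non-degenerate of positive rank. A nonzero $\lambda\in\fa^*$ is \emph{generic} if its stabilizer in $W_G$ is $W_L$ and it lies in no $W_G$-translate of $\fa^*$ other than $\fa^*$. This excludes finitely many proper subspaces. An element $\xi\in\g^*(F)$ is generic if $\xi=g\lambda$ with $g\in G$ and $\lambda$ generic. In that case
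\[
M=G_\xi=gLg^{-1},\qquad R=gL_0^\circ g^{-1},\qquad \fa_\xi^*=g\fa^*
\]
depend only on $\xi$, so they are defined over $F$. The group $R$ is reductive and $M/R$ is a torus.

\begin{defn}
A generic $\xi\in\g^*(F)$ is \emph{elliptic} if the torus $M/RZ_G$ is anisotropic over $F$.
\end{defn}

Both notions depend on $X$ only through $\fa^*$.

\begin{lem}\label{lem-slice}
Let $\xi$ be generic. There is an open neighbourhood $\Omega$ of $\xi$ in $\mathfrak m^*(F)$ with the following properties.
\begin{enumerate}
\item For every open subgroup $J\subset G(F)$, the set $J\Omega$ is a neighbourhood of $\xi$ in $\g^*(F)$.
\item If $g\in G(F)$ and $g\Omega$ meets $\Omega$, then $g\in M(F)$.
\item The set $\Omega\cap\mathcal C$ consists of generic elements of $\fa_\xi^*$.
\item If $y\in X(F)$ and $\g_y^\perp$ meets $\Omega$, then $R$ fixes $y$.
\end{enumerate}
In particular, the elliptic elements form an open subset of $\mathcal C(F)$.
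\end{lem}

\begin{proof}
The map $G\times\mathfrak m^*\to\g^*$ is a submersion at $(1,\xi)$, which gives (1).

For (2) and (3) we may enlarge $F$ and assume that $\xi=\lambda\in\fa^*$. If $\eta\in\mathfrak l^*$ is near $\lambda$, then its semisimple part is $L$-conjugate to some $\eta_0\in\mathfrak t^*$ near $\lambda$. Elements of $\mathfrak t^*$ near $\lambda$ have stabilizer inside $L$, and any element of $W_G$ carrying one of them to another lies in $W_L$. This gives (2).

Suppose that $\eta\in\mathcal C$. Then $\eta_0$ lies in a $W_G$-translate of $\fa^*$. Being near $\lambda$, it is a generic element of $\fa^*$. For generic $\lambda'$, the set $\lambda'+\fp^\perp$ is the $U_P$-orbit of $\lambda'$. So $\eta$ is semisimple, and therefore $\eta=\eta_0$. This gives (3).

Let $\eta\in\Omega\cap\g_y^\perp$ and $\zeta\in\g_y^\perp(F)$. By (K1), the line $\eta+t\zeta$ lies in $\mathcal C$. Using a local section of the submersion and (3), write $\eta+t\zeta=g(t)\eta(t)$ for small $t$. Here $g(t)$ and $\eta(t)\in\fa_\xi^*$ are analytic and $g(0)=1$. Differentiating gives $\zeta\in\g\eta+\fa_\xi^*=\mathfrak r^\perp$. Thus $\mathfrak r\subset\g_y$, which gives (4).
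\end{proof}

\subsection{The criterion}
The characters of congruence subgroups used below, and the control of their intertwining by cosets in $\g^*$, go back to Howe \cite{Ho}; see also \cite[Proposition 2.10]{LaSh}. The additional point is that the non-compact group $R(F)$ cannot move supports to infinity.

\begin{prop}\label{prop-criterion}
Let $X=G/H$ be quasi-affine, and assume that $Z_G(F)$ maps onto $Z(F)$. Suppose that $\g_x^\perp$ contains an elliptic element $\xi$ for some $x\in X(F)$. Then $X(F)$ has relatively cuspidal representations $\pi_n$, for $n\gg0$, such that each compact open subgroup of $G(F)$ fixes a nonzero vector in only finitely many $\pi_n$. If $M(F)$ is compact, then the $\pi_n$ are supercuspidal.
\end{prop}

\begin{proof}
\emph{Step 1: a bounded set.} Since $\xi$ is elliptic, $M(F)/(RZ_G)(F)$ is compact. Also $R(F)Z_G(F)$ has finite index in $(RZ_G)(F)$. Hence $M(F)=Z_G(F)\,C\,R(F)$ for a compact set $C\subset M(F)$. Let $\mathcal O$ be a compact neighbourhood of $Cx$ in $X(F)$. We claim that
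\begin{equation}\label{eq-bounded}
JX^R(F)\cap JM(F)Jx\subset Z(F)J\mathcal O
\end{equation}
for every small enough compact open subgroup $J$.

Embed $X$ as an orbit in a $G$-module $V$ over $F$. The $R$-equivariant projection $\pr:V\to V^R$ commutes with $M$. Suppose that $x'\in X^R(F)$ and $j_1x'=zcrj_2x$, with $j_1,j_2\in J$, $z\in Z_G(F)$, $c\in C$ and $r\in R(F)$. Then
\[
(\pr\circ j_1)(z^{-1}x')=c\,\pr(j_2x).
\]
As $J$ shrinks, $\pr\circ j_1$ tends to the identity on $V^R$, and $\pr(j_2x)$ tends to $x$ by Lemma \ref{lem-slice}(4). So $z^{-1}x'$ is uniformly close to $Cx$, which proves \eqref{eq-bounded}. Fix such a $J$.

\emph{Step 2: a character.} Fix a nontrivial character $\psi$ of $F$ and a lattice $\fL\subset\g(F)$. Let $\fL^\vee\subset\g^*(F)$ be the dual lattice with respect to $\psi$. For large $n$, the Campbell--Hausdorff formula shows that $K=\exp(p^{2n}\fL)$ is a subgroup of $J$ and that
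\[
\psi_n(\exp Y)=\psi(p^{-3n}\xi(Y))
\]
is a character of $K$. Let $e$ be the associated idempotent of the Hecke algebra. For large $n$, the coset $\Xi_n=\xi+p^n\fL^\vee$ lies in $J\Omega$.

If $ege\ne0$, then $\psi_n$ and its $g$-conjugate agree on $\exp(p^{2n}\fL\cap gp^{2n}\fL)$. By duality, $g\Xi_n$ meets $\Xi_n$. Lemma \ref{lem-slice}(2) gives
\begin{equation}\label{eq-intertwine}
ege\neq0\ \Longrightarrow\ g\in JM(F)J .
\end{equation}
Next let $f=ef$ be a half-density with $f(y)\ne0$. Then $\psi_n$ is trivial on the stabilizer $K_y=\exp(p^{2n}\fL\cap\g_y)$. By duality, $\g_y^\perp$ meets $\Xi_n$. Lemma \ref{lem-slice}(4) gives
\begin{equation}\label{eq-support}
\operatorname{supp}f\subset JX^R(F).
\end{equation}

\emph{Step 3: the representation.} The character $\psi_n$ is trivial on $K_x$, so $Kx$ supports a nonzero half-density fixed by $e$. Averaging it against a suitable unitary character $\omega$ of $Z(F)$, we obtain $0\ne f=ef\in C_c^\infty(X(F),\omega)$. Let $\Pi$ be the representation generated by $f$. The space $e\Pi$ is spanned by the vectors $egef$. By \eqref{eq-bounded}--\eqref{eq-support} they are all supported in $Z(F)J\mathcal O$. Hence $e\Pi$ is finite dimensional.

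Choose a simple submodule $\mathcal E\subset e\Pi$ for the Hecke algebra of $(K,\psi_n)$, and let $\pi_n$ be the representation generated by $\mathcal E$. Then $e\pi_n=\mathcal E$. A subrepresentation of $\pi_n$ either contains $\mathcal E$ or is killed by $e$. In the second case it is orthogonal to $\mathcal E$, hence to $\pi_n$, and so it is zero. Thus $\pi_n$ is irreducible. If $M(F)$ is compact, then \eqref{eq-intertwine} gives $\pi_n$ a nonzero compactly supported matrix coefficient.

Finally, fix a large $m$ and suppose that $\exp(p^m\fL)$ fixes a nonzero vector of $\pi_n$. Some translate of this vector is not killed by $e$. As in Step 2, $\Xi_n$ then meets a conjugate of $p^{3n-m}\fL^\vee$. If this held for infinitely many $n$, all homogeneous invariant polynomials of positive degree would vanish at $\xi$. That is impossible, because $\xi$ is semisimple and nonzero.
\end{proof}

\section{Spherical varieties and Borel orbits}\label{sec-spherical}
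\subsection{Monomial cocycles}\label{sec-monomial}
In this subsection $A$ is any split torus, $\Lambda=X_*(A)$, and $\fa^*=X^*(A)\otimes\Fb$. For $0\ne\theta\in\Lambda$, define a rational map $[\theta]$ from $\fa^*$ to $A$ by
\[
[\theta](\lambda)=\theta(\ip\lambda\theta).
\]
Let $\Mon(A)$ be the group generated by these maps and the constants $A(F)$. We call its elements \emph{monomial}. A monomial map is \emph{even} if it is a constant times the square of a monomial map. Since $[m\theta]\in A(F)[\theta]^m$ for $m\neq0$,
\begin{equation}\label{eq-lines}
\Mon(A)/A(F)\cong\bigoplus_{\ell}(\Lambda\cap\ell),
\end{equation}
where $\ell$ runs over the lines of $\Lambda_\Q$.

Let $\phi$ be monomial and $\chi\in X^*(A)$. Then $\chi\circ\phi$ is a constant times a product of powers of linear forms that do not vanish at $\chi\in\fa^*$. It can therefore be restricted to any subspace containing $\chi$.

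Let $W$ be a finite reflection group acting on $A$. It acts on $\Mon(A)$ by $(w\phi)(\lambda)=w(\phi(w^{-1}\lambda))$, so that $w[\theta]=[w\theta]$.

\begin{defn}
A cocycle $b\in Z^1(W,\Mon(A))$ satisfies the \emph{wall condition} if $\chi\circ b_s=1$ on $(\fa^*)^s$ for every reflection $s\in W$ and every $s$-fixed $\chi\in X^*(A)$.
\end{defn}

Coboundaries satisfy this condition. Let $\eta\in\Lambda$ be primitive with $s\eta=-\eta$. If $b$ satisfies the wall condition, then
\begin{equation}\label{eq-even}
b_s=c[\eta]^m\text{ with }c\in A(F)\quad\Longrightarrow\quad c\in\eta(F^\times)\text{ and $m$ is even.}
\end{equation}
Indeed, $c$ is killed by all characters orthogonal to $\eta$, and then $1=b_s\cdot sb_s=\eta(-1)^m$.

A continuous homomorphism $\rho:\Gamma\to W$ defines a twisted torus $A_\rho$. It also defines the $F$-form
\[
\fa_\rho^*=\{\lambda\in\fa^*:\rho_\sigma\sigma(\lambda)=\lambda\text{ for all }\sigma\in\Gamma\}.
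\]
If the $b_w$ are defined at $\lambda\in\fa_\rho^*$, then $\sigma\mapsto b_{\rho_\sigma}(\lambda)$ is a Galois cocycle in $A_\rho$. We say that $b$ \emph{splits at} $(\rho,\lambda)$ if there is an $a\in A$ with
\begin{equation}\label{eq-split}
b_{\rho_\sigma}(\lambda)\,\rho_\sigma\sigma(a)=a\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
These Galois cocycles factor through $\Gamma/\ker\rho$, so their $|W|$-th powers are coboundaries. A cocycle of this finite group that is close to $1$ is such a power. Hence splitting is an open condition on $\lambda\in\fa_\rho^*$, and $\lambda$ can always be moved off finitely many proper subspaces.

\subsection{Knop's action}
For the rest of Section \ref{sec-spherical}, $X$ is homogeneous, non-degenerate, spherical and of positive rank. Let $Y_0$ be its open $B$-orbit.

We recall the action of $W_G$ on the finite set of $B$-orbits \cite{Kn95}. Let $Y$ be a $B$-orbit and $\alpha$ a simple root. The $B$-orbits in $P_\alpha Y$ correspond to the orbits of a point stabilizer $(P_\alpha)_y$ on $B\backslash P_\alpha=\mathbb P^1$. Its image in $\mathrm{PGL}_2$ has one of four types:
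\begin{enumerate}
\item[(G)] the whole group;
\item[(U)] a subgroup of a Borel subgroup containing the unipotent radical;
\item[(T)] a maximal torus;
\item[(N)] the normalizer of a maximal torus.
\end{enumerate}
In type G, the root $\alpha$ is orthogonal to $\X(Y)$ and $s_\alpha Y=Y$. In type U there are two orbits, which $s_\alpha$ exchanges. In types T and N, $s_\alpha$ fixes the open orbit, and the other orbits have smaller rank. One has $\X(wY)=w\X(Y)$. The orbit $Y_0$ has maximal rank, and its stabilizer is $W\ltimes W_L$ \cite[Theorem 6.2]{Kn95}.

We only use orbits $Y\in W_G\cdot Y_0$. In types T and N, such a $Y$ is open in $P_\alpha Y$. These orbits are defined over $F$, and they have $F$-points because $B$ is split solvable. The choice of an $F$-point gives a $U$-invariant, $T$-equivariant map $q_Y:Y\to A_Y$ over $F$. The function $f_\chi=(\chi\circ q_Y)^{-1}$ has weight $\chi$. For $\lambda\in\fa_Y^*$, put
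\[
\Sigma(Y,\lambda)=\{y\in Y:\lambda\in\g_y^\perp\}.
\]
The next lemma describes the flats of \cite{Kn94}.

\begin{lem}\label{lem-flat}
For generic $\lambda\in\fa^*$, the map $q_{Y_0}:\Sigma(Y_0,\lambda)\to A$ is bijective.
\end{lem}

\begin{proof}
By the local structure theorem \cite{BLV}, $Y_0\cong P/L_0$. For $y\in Y_0$ we have $\g=\fp+\g_y$, and $\lambda$ vanishes on $\fp\cap\g_y$. So $\g_y^\perp$ meets $\lambda+\fp^\perp$ in a single point $\xi(y)$, and $y\mapsto\xi(y)$ is $U_P$-equivariant. The group $U_P$ acts simply transitively on $\lambda+\fp^\perp$ and on each fibre of $q_{Y_0}$. Thus each fibre contains exactly one $y$ with $\xi(y)=\lambda$.
\end{proof}

\subsection{The cocycle of a spherical variety}
Put $\dot s_\alpha=\varphi_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and define $\dot w$ using any reduced word for $w\in W_G$. For $\lambda\in\mathfrak t^*$, set
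\[
\kappa_w(\lambda)=\dot w\prod_{\beta>0,\ w\beta<0}\beta^\vee(\ip\lambda{\beta^\vee})\in G_\scn
\]
whenever the pairings are nonzero. This is a form of the splitting of Langlands and Shelstad \cite[\S2]{LS}. It satisfies
\begin{equation}\label{eq-kappa}
\kappa_{w_1w_2}(\lambda)=\kappa_{w_1}(w_2\lambda)\,\kappa_{w_2}(\lambda).
\end{equation}
This is clear when lengths add. The general case follows from $\kappa_s(s\lambda)\kappa_s(\lambda)=\dot s^2\alpha^\vee(-1)=1$ for $s=s_\alpha$.

We compute the action of $\kappa_w$ one simple reflection at a time. The same division into rank-one steps underlies \cite{Br01} and the functional equations of \cite{Sa}. We write $\bar\alpha^\vee$ for the image of $\alpha^\vee$ in a quotient of $T$.

\begin{lem}\label{lem-edge}
Let $Y\in W_G\cdot Y_0$, let $\alpha$ be a simple root not orthogonal to $\X(Y)$, and let $s=s_\alpha$. There is an $e\in\Mon(A_{sY})$ with the following property. For $\lambda\in\fa_Y^*$ outside finitely many hyperplanes, $\kappa_s(\lambda)$ maps $\Sigma(Y,\lambda)$ into $\Sigma(sY,s\lambda)$, and
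\[
q_{sY}(\kappa_s(\lambda)y)=e(s\lambda)\,s(q_Y(y)).
\]
Moreover:
\begin{enumerate}
\item In type U, $e$ is a constant times $[\bar\alpha^\vee]^{-1}$. If $\ip\chi{\alpha^\vee}=0$, then a function of weight $\chi$ on the open orbit of $P_\alpha Y$ extends to a $P_\alpha$-semi-invariant function on $P_\alpha Y$.
\item In types T and N, $e$ is a constant times $[\theta_1]^{-1}[\theta_2]^{-1}$, where $\theta_1+\theta_2=\bar\alpha^\vee$. Either $\theta_1=\theta_2$ or $\alpha\in\X(Y)$. If $\chi\in\X(Y)$ and $\ip\chi{\alpha^\vee}=0$, then $\chi\circ e=1$ on the kernel of $\bar\alpha^\vee$ in $\fa_Y^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=\ip\lambda{\alpha^\vee}$, which we assume nonzero. Then $\kappa_s(\lambda)=\alpha^\vee(\tau)^{-1}\dot s$. Let $U^\alpha$ be the unipotent radical of $P_\alpha$. If $Y$ is open in $P_\alpha Y$ and $y\in Y$, then $f_\chi(\varphi_\alpha(g)y)$ is a rational function of the bottom row $(c,d)$ of $g$. It is homogeneous of degree $\ip\chi{\alpha^\vee}$. Its zeros and poles lie at the points $(c:d)$ for which $\varphi_\alpha(g)y\notin Y$.

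\emph{Type U.} There is only one such point, so a function of degree zero is constant. This proves the second assertion of (1).

For $y\in P_\alpha Y$, the image of $(P_\alpha)_y$ in $P_\alpha/U^\alpha$ contains a unique one-dimensional unipotent subgroup $N_y$. The closed orbit is the locus where $N_y$ is the root group $U_\alpha$, and it is a single $TU^\alpha$-orbit. The locus $N_y=U_{-\alpha}$ is its translate by $\dot s$. It is a single $TU^\alpha$-orbit inside the open orbit. Let $Y^\flat$ be the one of these two loci that lies in $Y$. The map $y\mapsto q_{sY}(\dot sy)\,s(q_Y(y))^{-1}$ on $Y^\flat$ is $TU^\alpha$-invariant and defined over $F$. So it is an $F$-rational constant.

If $y\in\Sigma(Y,\lambda)$, then $\lambda$ vanishes on the Lie algebra of $N_y$. As $\tau\neq0$, that algebra is spanned by a nilpotent element of $\mathfrak{sl}_2$ with zero diagonal, that is, by a root vector. Hence $y\in Y^\flat$. This proves the lemma in type U.

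\emph{Types T and N.} Now there are two exceptional points. Thus
\begin{equation}\label{eq-factor}
f_\chi(\varphi_\alpha(g)y)=f_\chi(y)\,(d+a_1c)^{\ip\chi{\theta_1}}(d+a_2c)^{\ip\chi{\theta_2}},
\end{equation}
where $a_1\ne a_2$ depend on $y$, and $\theta_1,\theta_2\in X_*(A_Y)$ have sum $\bar\alpha^\vee$. The unordered pair $\{\theta_1,\theta_2\}$ does not depend on $y$.

Put $\delta=a_1-a_2$. It is unchanged when $y$ is moved by $U$, and it is multiplied by $\alpha(t)$ when $y$ is moved by $t\in T$. So $\delta^{-2}$ is a function of weight $2\alpha$. If $\theta_1\ne\theta_2$, the two points can be labelled consistently, and $\delta^{-1}$ is a function of weight $\alpha$. Replacing $y$ by $\varphi_\alpha(g)y$ acts on $a_1,a_2$ by the fractional linear transformation $g$, so it divides $\delta$ by $(d+a_1c)(d+a_2c)$. Comparing with \eqref{eq-factor} for $\chi=2\alpha$, we get $\ip\alpha{\theta_i}=1$. Therefore $s\theta_1=-\theta_2$.

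Let $y\in\Sigma(Y,\lambda)$, put $\lambda_i=\ip\lambda{\theta_i}$, and assume $\lambda_1\lambda_2\ne0$. The covector $-d\log f_\chi$ at $y$ defines a linear form on $\fp_\alpha$ that equals $\chi$ on $\mathfrak b$ and vanishes on $(\fp_\alpha)_y$. Extend this construction linearly from $\chi$ to $\lambda$. Since $\fp_\alpha=\mathfrak b+(\fp_\alpha)_y$, the resulting form is $\lambda|_{\fp_\alpha}$. Evaluating on $\g_{-\alpha}$ gives $a_1\lambda_1+a_2\lambda_2=0$. Hence
\[
a_1=\delta\lambda_2/\tau,\qquad a_2=-\delta\lambda_1/\tau .
\]
Both are nonzero, so $\dot sy\in Y$. Put $\mu_i=\ip{s\lambda}{\theta_i}$, so that $\mu_1=-\lambda_2$ and $\mu_2=-\lambda_1$. Taking $(c,d)=(-1,0)$ in \eqref{eq-factor}, we find
\begin{equation}\label{eq-T}
q_Y(\kappa_s(\lambda)y)=q_Y(y)\,\theta_1(\delta\mu_1)^{-1}\theta_2(-\delta\mu_2)^{-1}.
\end{equation}
The expression $q_Y(y)\,s(q_Y(y))^{-1}\theta_1(\delta)^{-1}\theta_2(-\delta)^{-1}$ does not depend on the labelling, and it is $B$-invariant. So it is an $F$-rational constant, which gives the stated form of $e$. If $\ip\chi{\alpha^\vee}=0$, then \eqref{eq-T} gives $\chi(e(s\lambda))=(-\mu_2/\mu_1)^{\ip\chi{\theta_1}}$. This equals $1$ when $\mu_1+\mu_2=0$.
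\end{proof}

Let $v,w\in W_G$ be such that $v$ and $wv$ both map $\Phi_L^+$ into $\Phi^+$, and let $Y=vY_0$. By non-degeneracy, no root $\beta>0$ with $w\beta<0$ is orthogonal to $\X(Y)$. So Lemma \ref{lem-edge} applies at each letter of a reduced word for $w$. We obtain $e_{w,Y}\in\Mon(A_{wY})$ with
\begin{equation}\label{eq-transport}
q_{wY}(\kappa_w(\lambda)y)=e_{w,Y}(w\lambda)\,w(q_Y(y)),\qquad y\in\Sigma(Y,\lambda),
\end{equation}
for $\lambda$ outside finitely many hyperplanes. The sets $\Sigma(Y,\lambda)$ are nonempty, by Lemma \ref{lem-flat} and transport by $\kappa_v$. So \eqref{eq-transport} determines $e_{w,Y}$. For $w\in W$, put
\[
b_w=e_{w,Y_0}\in\Mon(A).
\]
By \eqref{eq-kappa}, $b$ is a cocycle.

\begin{prop}\label{prop-wall}
The cocycle $b$ satisfies the wall condition.
\end{prop}

\begin{proof}
Let $s\in W$ be a reflection, $\fe=(\fa^*)^s$, and $\chi\in\X\cap\fe$. The roots orthogonal to $\fe$ form a Levi subsystem $\Phi_\fe\supset\Phi_L$ whose Weyl group contains $s$. Choose $v\in W_G$ that maps $\Phi_\fe^+$ onto the positive roots spanned by a set $I$ of simple roots. Put $s'=vsv^{-1}\in W_I$ and $\chi'=v\chi$. The identity $vs=s'v$ and \eqref{eq-kappa} give
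\[
e_{v,Y_0}(vs\lambda)\,v(b_s(s\lambda))=e_{s',vY_0}(vs\lambda)\,s'(e_{v,Y_0}(v\lambda)).
\]
Apply $\chi'$ and restrict to $\lambda\in\fe$. The two terms involving $e_{v,Y_0}$ cancel. It remains to show that $\chi'\circ e_{s',vY_0}=1$ on $v\fe$.

We claim that there are functions $h_Y$ of weight $\chi'$, for $Y\in W_I\cdot vY_0$, with the following property. Whenever $\alpha\in I$ and $(Y,\alpha)$ has type U, the functions $h_Y$ and $h_{s_\alpha Y}$ are restrictions of one $P_\alpha$-semi-invariant function.

Say that $\alpha$ raises $Y$ if $Y$ is not open in $P_\alpha Y$. For our orbits this forces type U. All of them lie in one orbit of the standard parabolic subgroup $P_I$, and each is raised by some $\alpha\in I$ unless it is open in that orbit. Choose $h$ arbitrarily on the open one, and proceed by descending induction on dimension. If $\alpha$ raises $Y$, define $h_Y$ from $h_{s_\alpha Y}$ by Lemma \ref{lem-edge}(1).

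Suppose that $\beta\in I\setminus\{\alpha\}$ also raises $Y$. We must check that it gives the same $h_Y$. Consider the graph on the $\langle s_\alpha,s_\beta\rangle$-orbit of $Y$ whose edges are the pairs of type U for $\alpha$ or $\beta$. Each vertex has degree at most two. Both edges at $Y$ can be continued, by raising, to the open $B$-orbit $Y_1$ of $P_{\{\alpha,\beta\}}Y$. So the graph is a cycle, and both $(Y_1,\alpha)$ and $(Y_1,\beta)$ have type U. Hence $h_{Y_1}$ extends to a unit on $P_\alpha Y_1\cup P_\beta Y_1$. This open set contains every $B$-orbit of codimension one in $P_{\{\alpha,\beta\}}Y$, since such an orbit is raised by $\alpha$ or $\beta$. Thus $h_{Y_1}$ extends to a unit on $P_{\{\alpha,\beta\}}Y$. A unit on a homogeneous space of a connected group is semi-invariant. By induction along the two paths, both candidates for $h_Y$ are restrictions of this unit. The claim follows.

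Now follow a reduced word for $s'$. Its letters lie in $I$, and it leads from $vY_0$ back to $vY_0$. So $\chi'(e_{s',vY_0})^{-1}$ is the product, over the steps, of the ratios $h_{s_\alpha Y}(\kappa_{s_\alpha}(\lambda)y)/h_Y(y)$. In type U the ratio is $1$ by the claim. In types T and N it restricts to $1$ on $v\fe$, by Lemma \ref{lem-edge}(2).
\end{proof}

The \emph{spherical roots} of $X$ are the primitive elements $\gamma\in\X$ such that the inequalities $\gamma\le0$ define the facets of $\mathcal V(X)$. Their reflections generate $W$. By the rank-one classification (\cite[Table 1]{Wa}, \cite[\S2]{Lu}; see also \cite[\S5]{KS}), a spherical root that is not in $\Phi$ occurs in the following list, where $c\in\{1,\frac12\}$.
\[
\begin{array}{lll}
\text{support}&\gamma&\text{relations on }\X\\ \hline
A_1&2\alpha_1&\\
A_1\times A_1&c(\alpha_1+\alpha_2)&\alpha_1^\vee=\alpha_2^\vee\\
B_n,\ n\geq2&2(\alpha_1+\dots+\alpha_n)&\alpha_i^\vee=0\ (i\geq2)\\
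B_3&c(\alpha_1+2\alpha_2+3\alpha_3)&\alpha_1^\vee=\alpha_2^\vee=0\\
D_n,\ n\geq3&c(2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n)&\alpha_i^\vee=0\ (i\geq2)\\
G_2&4\alpha_1+2\alpha_2&\alpha_2^\vee=0
\end{array}
\]

\begin{prop}\label{prop-even}
Let $\gamma$ be a spherical root that is not in $\Phi$, and let $s\in W$ be its reflection. Then $b_s$ is even.
\end{prop}

\begin{proof}
In every row of the list, the coroots of the support have a common kernel of codimension one in $\fa^*$. It is orthogonal to $\gamma$, so it equals $\fe=(\fa^*)^s$. The longest element of the Weyl group of the support sends $\gamma$ to $-\gamma$, and therefore lies in $sW_L$. It follows that every letter of a reduced word for $s$ fixes $\fe$ pointwise.

Suppose that some step $(vY_0,\alpha)$ of this word has $\theta_1\ne\theta_2$. Then $v^{-1}\alpha$ lies in $\X$ and is orthogonal to $\fe$, so it is an integer multiple of $\gamma$. But no integer multiple of a listed $\gamma$ is a root. By Lemma \ref{lem-edge}, every cocharacter occurring at a step is thus proportional to the coroot of that step, and vanishes on $\fe$. Now apply \eqref{eq-even}.
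\end{proof}

\section{Relative discrete series for $G/H$}\label{sec-rds}
For a smooth $G$-variety $X$ over $F$, put
\[
\mathcal M(X)=\bigcup_{x\in X(F)}\g_x^\perp(F).
\]
This is the image of $T^*X(F)$ under the moment map. Its closure in $\g^*(F)$ does not change if $X$ is replaced by a dense open $G$-subvariety.

\subsection{Elliptic covectors on spherical varieties}
\begin{prop}\label{prop-spherical}
Let $X$ be homogeneous, non-degenerate, spherical and of positive rank, and assume \eqref{eq-centre}. Then $\mathcal M(X)$ contains an elliptic element.
\end{prop}

\begin{proof}
Choose a reflection subgroup $W'=W_1\times\dots\times W_k$ of $W$, of the same rank, with $W_i$ of type $A_{n_i-1}$. This can be done in each irreducible factor of $W$. Keep the factors of type $A$. If a factor contains $-1$, take a maximal set of orthogonal reflections with product $-1$. In $D_{2m+1}$ take $A_3\times A_1^{2m-2}$, and in $E_6$ take $A_2^3$.

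We check that $b|_{W'}$ satisfies the hypotheses of Lemma \ref{lem-technical}. The wall condition is Proposition \ref{prop-wall}. Suppose that $n_i\ge3$. Then $W_i$ lies in a simply laced factor of $W$. The primitive elements of $\X$ negated by the reflections of that factor form a single $W$-orbit. So either all of them lie in $\Phi$, or none does.

If none does, then $b_w$ is even for all $w$ in that factor, by Proposition \ref{prop-even} and the cocycle relation. This is case (b) of the lemma.

If all do, then the reflections of $W_i$ are reflections of $W_G$. Their roots lie in $\X$, form a system of type $A_{n_i-1}$, and are fixed by the other $W_j$. Their coroots define a $W'$-equivariant homomorphism $\tilde\iota_i:T_{n_i}\to T_\scn$, where $T_n$ is the diagonal torus of $\SL_n$. Its composite $\iota_i$ with $T_\scn\to A$ is as in case (c).

Lemma \ref{lem-technical} now gives $\rho:\Gamma\to W'$, an element $\lambda\in\fa_\rho^*$ and a constant cocycle $t$ such that $tb$ splits at $(\rho,\lambda)$. Through the $\tilde\iota_i$, the cocycle $t$ lifts to $\tilde t\in Z^1(W',T_\scn(F))$. We may assume that $\lambda$ is generic and that \eqref{eq-transport} holds at all its $W$-translates. By \eqref{eq-kappa},
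\[
z_\sigma=\tilde t_{\rho_\sigma}\,\kappa_{\rho_\sigma}(\sigma\lambda)
\]
is a Galois cocycle in $G_\scn$, and $z_\sigma\sigma(\lambda)=\lambda$.

The map $y\mapsto z_\sigma\sigma(y)$ preserves $\Sigma(Y_0,\lambda)$. Under the bijection of Lemma \ref{lem-flat}, it becomes $a\mapsto(tb)_{\rho_\sigma}(\lambda)\rho_\sigma\sigma(a)$. By \eqref{eq-split}, some $y\in\Sigma(Y_0,\lambda)$ is fixed by all these maps. Kneser's theorem \cite{Kne} states that $H^1(F,G_\scn)=1$. So $z_\sigma=g^{-1}\sigma(g)$ for some $g\in G_\scn$. Then $x=gy$ and $\xi=g\lambda$ are $F$-rational, and $\xi\in\g_x^\perp$.

Conjugation by $g$ identifies $X_*(M/R)_\Q$ with $\Lambda_\Q$, with $\Gamma$ acting through $\rho$. Each component of $\rho$ is transitive, so the fixed space is $\Lambda_\Q^{W'}=\Lambda_\Q^W$. By \eqref{eq-centre}, $\xi$ is elliptic.
\end{proof}

\subsection{Reduction to the spherical case}
We use Knop's method of lowering the complexity, that is, the transcendence degree of $\Fb(X)^B$. It rests on the following results \cite[\S\S3--7 and Satz 9.2]{Kn93}; see also \cite[Chapter 4]{Ti}. Fix functions $f_\chi\in F(X)$ of weight $\chi$, multiplicative in $\chi\in\X$. They exist by Hilbert's Theorem 90.

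\begin{thm}[Knop]\label{thm-knop}
Let $v_0$ be a divisorial valuation of $\Fb(X)^B$. The $G$-invariant $\Q$-valued extensions $v$ of $v_0$ to $\Fb(X)$ are divisorial. The map $v\mapsto(\chi\mapsto v(f_\chi))$ identifies them with a nonempty polyhedron $\mathcal P\subset\Lambda_\Q$ with recession cone $\mathcal V(X)$. Each $v$ is given by a $G$-stable prime divisor $D$ in a normal projective $G$-model of $X$. The field $\Fb(D)^B$ is the residue field of $v_0$, the lattice $\X(D)$ has finite index in $\X(X)$, and $\mathcal V(D)$ is the cone generated by $\mathcal P-v$.
\end{thm}

\begin{thm}\label{thm-elliptic}
Let $X=G/H$ be quasi-affine of positive dimension, and assume \eqref{eq-centre}. Then $\mathcal M(X)$ contains an elliptic element.
\end{thm}

\begin{proof}
The variety $X$ has nonconstant regular functions, so its rank is positive. Suppose that it is not spherical. Since $X(F)$ is Zariski dense, a model of $F(X)^B$ has a smooth $F$-point. Let $v_0$ be the order of vanishing at this point. It is $\Gamma$-invariant, and its residue field on $F(X)^B$ is purely transcendental over $F$.

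Choose $v$ in a minimal face of $\mathcal P$. It is $\Gamma$-invariant, because it is determined by $v_0$ and the numbers $v(f_\chi)$. We may take the model in Theorem \ref{thm-knop} to be defined over $F$, by normalizing the closure of $X$ in the product of its Galois conjugates. Then $D$ is defined over $F$. Remove the singular loci of the model and of $D$. We obtain
\[
\mathcal M(D)\subset\overline{\mathcal M(X)} .
\]

The variety $D$ has the same space $\fa^*$ as $X$. Since $X$ is non-degenerate, the parabolic subgroup attached to $D$ is contained in $P$. The dimension of a general $U$-orbit cannot increase on passing to $D$, so the two parabolic subgroups agree. Thus $D$ is non-degenerate. By the choice of $v$, the cones $\mathcal V(D)$ and $\mathcal V(X)$ have the same largest linear subspace. Hence $D$ satisfies \eqref{eq-centre}.

The complexity has dropped by one, and $F(D)^B$ is purely transcendental over $F$. So the construction can be repeated until we reach a spherical variety. Let $X_0$ be its open $G$-orbit. By Proposition \ref{prop-spherical}, there is an elliptic element in $\mathcal M(X_0)\subset\overline{\mathcal M(X)}$. By (K1) and Lemma \ref{lem-slice}, all nearby elements of $\mathcal M(X)$ are elliptic.
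\end{proof}

\subsection{Existence of relatively cuspidal representations}
\begin{thm}\label{thm-main}
Let $G$ be a split connected reductive group over a finite extension $F$ of $\Q_p$. Let $H$ be an $F$-subgroup such that $X=G/H$ is quasi-affine of positive dimension. Infinitely many inequivalent irreducible representations of $G(F)$ are relatively cuspidal for $X(F)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm-elliptic} and Proposition \ref{prop-criterion} to the action of $G\times Z$. Since $Z(F)$ acts by scalars, the representations $\pi_n$ remain irreducible on $G(F)$.

The group $G$ is transitive on $X$ and $\xi\ne0$, so $\xi|_\g$ is nonzero. It is also semisimple. Take the lattice $\fL$ to be a direct sum of lattices in $\g(F)$ and $\mathfrak z(F)$. The last paragraph of the proof of Proposition \ref{prop-criterion} then applies to $G(F)$ and $\xi|_\g$. It shows that each equivalence class occurs for only finitely many $n$.
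\end{proof}

\begin{cor}\label{cor-L2}
In Theorem \ref{thm-main}, suppose that $Z$ is trivial. Then $L^2(X(F))$ has infinitely many inequivalent irreducible subrepresentations whose smooth vectors have compact support. If moreover $X$ and $G$ have the same rank, these can be taken to be supercuspidal.
\end{cor}

\begin{proof}
Take the closures of the $\pi_n$. Since $\pi_n$ is admissible, it is the space of smooth vectors of its closure. If the ranks agree, then $R$ and $Z_G$ are trivial. So $M(F)$ is compact, and the last assertion of Proposition \ref{prop-criterion} applies.
\end{proof}

\begin{rmk}
The torus $Z$ lies in $N_G(H)/H$, so it is trivial when that group is finite. Suppose instead that $Z\ne1$ and that multiplicities in $L^2(X(F))$ are finite. Then $L^2(X(F))$ has no irreducible subrepresentation. Otherwise $Z(F)$ would have an eigenvector in it, which is impossible for a non-compact group acting properly. This is why one works modulo $Z$.
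\end{rmk}

\section{A technical lemma}\label{sec-technical}
This section uses only \S\ref{sec-monomial}. Let $T_n$ be the diagonal torus of $\SL_n$, with its action of $S_n$. A diagonal matrix $d\in\GL_n(F)$ defines a cocycle
\[
\partial d(w)=d\,w(d)^{-1}\in T_n(F).
\]
Its value at the $j$-th simple reflection is $\gamma_j^\vee(d_j/d_{j+1})$, where $\gamma_j^\vee$ is the $j$-th simple coroot. These ratios can be prescribed freely. We begin with a single symmetric group.

\begin{lem}\label{lem-one}
Let $S_n$ act on a split torus $A$ so that $\Lambda_\Q$ is the reflection representation. Let $\iota:T_n\to A$ be equivariant and send coroots to primitive cocharacters. Let $b\in Z^1(S_n,\Mon(A))$.
\begin{enumerate}
\item There are a diagonal matrix $d$, a transitive $\rho:\Gamma\to S_n$ and $\lambda\in\fa_\rho^*$ such that $\iota(\partial d)\,b$ splits at $(\rho,\lambda)$.
\item Suppose that $b$ satisfies the wall condition, and that either $n=2$ or all $b_w$ are even. Then one can take $d=1$.
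\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E/F$ be unramified of degree $n$, with Frobenius $\sigma_0$. Let $\rho$ be the permutation action on the embeddings of $E$. Identify $\Lambda_\Q$ with $\Q^n/\Q(1,\dots,1)$, and $\fa^*$ with the vectors of sum zero. Let $u\in\mathcal O_E$ lift a normal basis generator of the residue field extension. Let $\lambda\in\fa_\rho^*$ be the vector of conjugates of $u-\sigma_0u$.

Over the residue field of $F$, the only relation among the reductions of these conjugates is that their sum is zero. So $\ip\lambda\theta$ is a unit whenever $\theta$ is primitive in $\Z^n/\Z(1,\dots,1)$. It follows that $\val\ip\lambda\theta$ is an $S_n$-invariant function of $\theta\ne0$. Therefore $\phi\mapsto\val\phi(\lambda)$ is an equivariant homomorphism $\Mon(A)\to\Lambda$.

The image of $b$ is a cocycle in $\Lambda$. Its value at the $j$-th simple reflection is negated by that reflection, so it equals $m_j\iota(\gamma_j^\vee)$ with $m_j\in\Z$. Choose $d$ with $\val(d_j/d_{j+1})=-m_j$. Then all values of $\iota(\partial d)\,b$ at $\lambda$ lie in $A(\mathcal O_E)$. By Lang's theorem, $H^1(\Gal(E/F),A_\rho(\mathcal O_E))=1$. This proves (1).

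(2) If $n=2$, then $b$ is even by \eqref{eq-even}. So in both cases the image of $b$ in the torsion-free module \eqref{eq-lines} is twice a cocycle. By Shapiro's lemma, the first cohomology of that module is killed by $2$. After changing $b$ by a coboundary, we may therefore assume that it is constant. Applying \eqref{eq-even} to the simple reflections gives $b=\iota(\partial d')$ for some diagonal matrix $d'$.

Every $c\in F^\times$ is a norm from some field extension of degree $n$. By forming towers, it suffices to check this for $n$ prime. For $n=2$, the group $F^\times/F^{\times2}$ has order at least four, so the Hilbert symbol $(c,\cdot)$ is trivial on some non-square. For odd $n$, use $F(c^{1/n})$ if $c$ is not an $n$-th power, and any extension of degree $n$ otherwise.

Choose $E/F$ of degree $n$ and $\varepsilon\in E$ with norm $\det d'$. Let $\rho$ be the action on the embeddings of $E$, and let $\tilde\varepsilon$ be the diagonal matrix of conjugates of $\varepsilon$. Then $\rho_\sigma\sigma(\tilde\varepsilon)=\tilde\varepsilon$. So $a=\iota(d'\tilde\varepsilon^{-1})$ solves \eqref{eq-split} for every $\lambda\in\fa_\rho^*$.
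\end{proof}

Now let $W'=W_1\times\dots\times W_k$, where $W_i=S_{n_i}$ and $n_i\geq2$, act on a split torus $A$. Assume that
\[
\Lambda_\Q=V_0\oplus V_1\oplus\dots\oplus V_k,
\]
where $W_i$ acts on $V_i$ by the reflection representation and trivially on the other summands. A monomial cocycle may couple the factors. We separate them by giving the components of $\lambda$ very different sizes.

\begin{lem}\label{lem-technical}
Let $b\in Z^1(W',\Mon(A))$ satisfy the wall condition. Suppose that each index $i$ is assigned one of the following cases.
\begin{enumerate}
\item[(a)] $n_i=2$.
\item[(b)] $b_w$ is even for all $w\in W_i$.
\item[(c)] $n_i\geq3$, and we are given a $W'$-equivariant homomorphism $\iota_i:T_{n_i}\to A$. Every root of $T_{n_i}$ is the pullback of a character of $A$ fixed by the $W_j$ with $j\ne i$.
\end{enumerate}
Then there are diagonal matrices $d^{(i)}$, a homomorphism $\rho:\Gamma\to W'$ with transitive components, and $\lambda\in\fa_\rho^*$ such that $tb$ splits at $(\rho,\lambda)$, where
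\[
t_{(w_1,\dots,w_k)}=\prod_{i\ \text{in case (c)}}\iota_i\bigl(\partial d^{(i)}(w_i)\bigr).
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $A_k\subset A$ be the subtorus with cocharacter lattice $\Lambda\cap V_k$, and let $\bar A=A/A_k$. Write
\[
\fa^*=\bar\fa^*\oplus\fa_k^*,\qquad\lambda=\bar\lambda+\mu,
\]
where $\bar\fa^*=(\fa^*)^{W_k}=X^*(\bar A)\otimes\Fb$ and $\fa_k^*$ is the invariant complement. Put $\bar W=W_1\times\dots\times W_{k-1}$.

\emph{Step 1: the quotient torus.} The factors $[\theta]$ with $\theta\in V_k$ become trivial in $\bar A$. All other factors can be restricted to $\bar\fa^*$. So $b$ induces a cocycle $\bar b\in Z^1(W',\Mon(\bar A))$. Every character of $\bar A$ is fixed by $W_k$, so the wall condition gives
\begin{equation}\label{eq-trivial}
\bar b_w=1\qquad\text{for }w\in W_k.
\end{equation}
The restriction of $\bar b$ to $\bar W$ inherits all the hypotheses of the lemma. Apply the induction hypothesis to it, and multiply $b$ by the resulting factors $\iota_i(\partial d^{(i)})$ with $i<k$. This preserves the hypotheses. We may now assume that $\bar b$ splits at some $(\bar\rho,\bar\lambda)$, where $\bar\rho:\Gamma\to\bar W$ has transitive components. Move $\bar\lambda$ slightly so that $\ip{\bar\lambda}{w\theta}\ne0$ for all $w\in W'$ and all $\theta\notin V_k$ occurring in $b$. Let $\bar a\in\bar A$ solve \eqref{eq-split} for $\bar b$.

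\emph{Step 2: leading terms.} For $\phi\in\Mon(A)$, define a rational map $\phi^0$ by replacing each factor $\theta(\ip{\bar\lambda+\mu}\theta)$ with $\theta\notin V_k$ by $\theta(\ip{\bar\lambda}\theta)$. As $\epsilon\to0$,
\begin{equation}\label{eq-leading}
\phi(\bar\lambda+\epsilon\mu)=\nu_\phi(\epsilon)\,\phi^0(\bar\lambda+\mu)\,(1+O(\epsilon))
\end{equation}
for a cocharacter $\nu_\phi$ of $A_k$. Both $\phi\mapsto\phi^0$ and $\phi\mapsto\nu_\phi$ are equivariant homomorphisms. Thus
\[
w\cdot(\lambda,a)=\bigl(w\lambda,\ b_w^0(w\lambda)\,w(a)\bigr)
\]
is a birational action of $W'$ on $\fa^*\times A$, defined over $F$.

The group $\bar W$ acts trivially on the summands of \eqref{eq-lines} with $\ell\subset V_k$. A homomorphism from $\bar W$ to a torsion-free group vanishes. So, for $w\in\bar W$, the map $b_w$ has no component in these summands, and $b_w^0$ does not depend on $\mu$.

\emph{Step 3: the last factor.} Let $\mathcal F\subset A$ be the fibre over $\bar a$. The Galois action $a\mapsto b^0_{\bar\rho_\sigma}(\bar\lambda)\bar\rho_\sigma\sigma(a)$ makes $\mathcal F$ a torsor under the split torus $A_k$. By Hilbert's Theorem 90 it has a fixed point $a_0$. Identify $\fa_k^*\times A_k$ with $(\bar\lambda+\fa_k^*)\times\mathcal F$ by
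\[
(\mu,a)\longmapsto(\bar\lambda+\mu,\ a_0a).
\]
The Galois action twisted by $\bar\rho$ then becomes the standard one.

By \eqref{eq-trivial}, $W_k$ acts birationally on this subvariety. It commutes with $\bar W$, so its action is defined over $F$. This action is therefore given by a cocycle
\[
c\in Z^1(W_k,\Mon(A_k)),\qquad c_w(\mu)=a_0^{-1}\,b_w^0(\bar\lambda+\mu)\,w(a_0).
\]
In case (b), every $c_w$ is even. In case (c), $\iota_k$ maps into $A_k$. It sends coroots to primitive cocharacters, since each coroot pairs to $-1$ with some root.

The cocycle $c$ also satisfies the wall condition. Indeed, let $s\in W_k$ be a reflection. An $s$-fixed character of $A_k$ extends to a character $\chi$ of $A$, which is again $s$-fixed. Apply \eqref{eq-leading} to the identity $\chi\circ b_s=1$ on $(\fa^*)^s$. This gives $\chi\circ c_s=1$ on $(\fa_k^*)^s$.

Apply Lemma \ref{lem-one}(1) to $c$ in case (c), and Lemma \ref{lem-one}(2) in cases (a) and (b). In case (c), multiply $b$ by the resulting factor $\iota_k(\partial d^{(k)})$. We obtain a transitive $\rho_k:\Gamma\to W_k$ and an element $\mu$ such that $c$ splits at $(\rho_k,\mu)$, with solution $a_1\in A_k$. Put $\rho=(\bar\rho,\rho_k)$. The element $a_0a_1$ shows that $\sigma\mapsto b^0_{\rho_\sigma}(\bar\lambda+\mu)$ is a coboundary in $A_\rho$.

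\emph{Step 4: rescaling.} Let $\epsilon\in F^\times$ be a $|W'|$-th power, and put $\lambda=\bar\lambda+\epsilon\mu\in\fa_\rho^*$. By \eqref{eq-leading}, the cocycle $\sigma\mapsto b_{\rho_\sigma}(\lambda)$ is a product of three cocycles. The first is a $|W'|$-th power of a cocycle, the second is the coboundary from Step 3, and the third tends to $1$ with $\epsilon$. For small $\epsilon$ all three are coboundaries, so $b$ splits at $(\rho,\lambda)$.
\end{proof}

\end{document}
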